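\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Schubert matroid polytopes and weak separation]
{A Short Proof of the Weak Separation Criterion for Minkowski Sums of Schubert Matroid Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koshevoy, Li and Zhang proved that a positive Minkowski sum of Schubert matroid polytopes is a Mirkovi\'c--Vilonen polytope if and only if its indexing family is weakly separated. Their proof combines crystal operators, a theorem of Sanchez on strongly separated families, and a case analysis.

We give a short elementary proof that uses none of these. Two sets are weakly separated exactly when the difference of their counting functions crosses no half-integer three times. We show that such a triple crossing is the only obstruction to the tropical Pl\"ucker relation, by evaluating the rank functions at one half-integral point of the hypercube. The same points prove the companion theorem on generalized matroid subdivisions, and also Early's theorem on the hypersimplex.

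\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 05B35, 52B40, 05E10.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Anderson \cite{A} introduced \textbf{Mirkovi\'c--Vilonen polytopes} (MV polytopes for short) as the moment images of the cycles in the affine Grassmannian constructed in \cite{MV}. Kamnitzer \cite{K} described them by piecewise linear relations. In type A, and in the conventions of \cite{KLZ}, they are the polytopes
\[
Q(f):=\Big\{x\in\mathbb R^n \;\Big|\; \sum_{i\in X}x_i\le f(X)\ \text{ for all } X\subseteq[n],\quad \sum_{i=1}^n x_i=f([n])\Big\},
\]
where $f:2^{[n]}\to\mathbb R$ vanishes at $\emptyset$ and satisfies two conditions:
\begin{enumerate}
\item (\textbf{Submodularity}) $f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$ for all $X,Y\subseteq[n]$;
\item (\textbf{Tropical Pl\"ucker relation}) for all $a<b<c$ and $X\subseteq[n]\setminus\{a,b,c\}$,
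\begin{equation}\label{TP}
f(Xb)+f(Xac)=\max\{f(Xc)+f(Xab),\ f(Xa)+f(Xbc)\}.
\end{equation}
\end{enumerate}
We allow real values in order to take arbitrary positive combinations. The lattice MV polytopes are those for which $f$ is integer valued.

Relation \eqref{TP} is not preserved by addition, so one may ask which Minkowski sums of MV polytopes are again MV polytopes. Let $\theta_I$ be the rank function of the Schubert matroid indexed by $I\subseteq[n]$. Sanchez \cite[Theorem C]{S} showed that a sum of the polytopes $Q(\theta_I)$ is an MV polytope when the sets $I$ are strongly separated. Koshevoy, Li and Zhang found the exact condition, which is the weak separation of Leclerc and Zelevinsky \cite{LZ}.

\begin{thm}[{\cite[Theorem 1.2]{KLZ}}]\label{main}
Let $\mathcal C\subseteq 2^{[n]}$, and let $\gamma_I>0$ for $I\in\mathcal C$. Then
\[
Q_{\mathcal C}:=\sum_{I\in\mathcal C}\gamma_I\,Q(\theta_I)
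\]
is an MV polytope if and only if $\mathcal C$ is weakly separated.
\end{thm}

They also gave a polyhedral form of the criterion. A \textbf{generalized matroid} (g-matroid for short) is a polytope with vertices in $\{0,1\}^n$ whose edges are parallel to vectors $e_i$ or $e_i-e_j$. Let $\Sigma_I$ be the subdivision of $[0,1]^n$ induced by the concave extension $\widehat\theta_I$ of $\theta_I$.

\begin{thm}[{\cite[Theorem 1.3]{KLZ}}]\label{main2}
Let $\mathcal C\subseteq 2^{[n]}$. The common refinement $\Sigma_{\mathcal C}$ of the subdivisions $\Sigma_I$, $I\in\mathcal C$, is a g-matroid subdivision if and only if $\mathcal C$ is weakly separated.
\end{thm}

The proof in \cite{KLZ} first brings a pair of sets to a normal form by crystal operators. It quotes Sanchez's theorem for strongly separated pairs. For the other weakly separated pairs it examines eight positions of two indices, and then ten positions of three indices. The closest earlier result is due to Early \cite[Theorem 33]{Ear}, who proved the analogue of Theorem \ref{main2} for sets of equal size and subdivisions of a hypersimplex; see \cite[Section 3]{EL} for its tropical Pl\"ucker form. Sets of different sizes can be padded to a common size \cite{OPS}, but a reduction of this kind leaves the work to Early's theorem.

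We prove both theorems directly. The three pairs of sets in \eqref{TP} have the same midpoint
\[
z=e_X+\tfrac12(e_a+e_b+e_c).
\]
The function $\theta_I$ is a minimum of $n+1$ affine functions, and its contribution to \eqref{TP} can be read off from which of them are minimal at $z$ (Lemma \ref{three}). The relation fails for a sum exactly when the minimizers belonging to two summands interlace. Interlacing forces two lattice paths to cross three times. Conversely, three crossings produce a suitable $z$, namely the upper envelope of the two paths (Proposition \ref{interlace}). Apart from textbook facts on matroids and polyhedra, everything we use is proved below.

Several ingredients have precedents. Lemma \ref{rank} is the familiar rank formula for Schubert matroids, and is equivalent to the bracket rule of \cite{MTY,FMD}. The use of partial sums as coordinates is taken from Early \cite{Ear}, whose blades are tropical hyperplanes in these coordinates. Lemma \ref{cross} is in the spirit of Yoo's lattice path criterion for weak separation \cite[Lemma 2.2]{Y}, and of the comparison of rims by Jensen, King and Su \cite{JKS}. The rounding in Lemma \ref{round} is the usual way to write a point in terms of the vertices of its alcove; see \cite{LP} for the alcove triangulation. Our contribution is the argument through half-integral points.

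The paper has three further sections. Section 2 contains the whole proof of Theorem \ref{main}. In Section 3 we describe the cells of $\Sigma_{\mathcal C}$ and prove Theorem \ref{main2}. In Section 4 we recover Early's theorem.

Throughout, $[p,q]=\{p,p+1,\dots,q\}$ and $[t]=[1,t]$, while $[0,1]^n$ denotes the real hypercube. We write $e_X$ for the indicator vector of $X$, and $Xab$ for $X\cup\{a,b\}$. For $x\in\mathbb R^n$, $X\subseteq[n]$ and $t\in[0,n]$, we put
\[
x[t]:=x_1+\dots+x_t,\qquad X[t]:=|X\cap[t]|,
\]
so that $x[0]=X[0]=0$. A \textbf{half-integer} is an element of $\frac12+\mathbb Z$.

\section{Type A MV polytopes and weak separation}

\subsection{Preliminaries on base polytopes and Schubert matroids}

We use the following standard facts \cite{Ed,F}. If $f$ and $g$ are submodular and vanish at $\emptyset$, then
\[
f(X)=\max_{x\in Q(f)}\sum_{i\in X}x_i,\qquad Q(\gamma f+\gamma' g)=\gamma Q(f)+\gamma' Q(g)\quad(\gamma,\gamma'>0).
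\]
In particular, $Q(f)$ determines $f$. The rank function of a matroid is submodular, and its polytope $Q$ is the convex hull of the indicator vectors of the bases.

The \textbf{Schubert matroid} $\Omega_I$ has as bases the sets $L$ with $|L|=|I|$ whose $j$th smallest element is at most that of $I$ for every $j$ \cite{BMN}. Equivalently, $|L|=|I|$ and $L[t]\ge I[t]$ for all $t$. Its rank function is $\theta_I(X)=\max_L|L\cap X|$, where $L$ runs over the bases. For $x\in[0,1]^n$, define
\[
h_I(x):=\min_{t\in[0,n]}\big(x[t]-I[t]\big),\qquad
T_I(x):=\{t\in[0,n]\mid x[t]-I[t]=h_I(x)\}.
\]

\begin{lem}\label{rank}
For all $I,X\subseteq[n]$, we have $\theta_I(X)=|I|+h_I(e_X)$.
\end{lem}

\begin{proof}
Put $\delta=-h_I(e_X)=\max_t(I[t]-X[t])$, so that $0\le\delta\le n-|X|$. Every basis $L$ satisfies $|L\setminus X|\ge L[t]-X[t]\ge I[t]-X[t]$ for all $t$, and hence $|L\setminus X|\ge\delta$. Now let $Y$ be $X$ together with the $\delta$ smallest elements of its complement. Then $Y[t]=\min\{t,X[t]+\delta\}\ge I[t]$. So the $|I|$ smallest elements of $Y$ form a basis $L$ with $|L\setminus X|\le\delta$.
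\end{proof}

\subsection{Weak separation and level crossings}

Write $A\prec B$ if each element of $A$ is smaller than each element of $B$.

\begin{defi}[\cite{LZ}]
Two sets $I,J\subseteq[n]$ are \textbf{weakly separated} if, possibly after exchanging them, $|I|\ge|J|$ and $J\setminus I=J'\sqcup J''$ with $J'\prec I\setminus J\prec J''$. A family is weakly separated if every two of its members are.
\end{defi}

To a pair $I,J$ we attach the walk
\[
d(t):=J[t]-I[t],\qquad t\in[0,n].
\]
Its $i$th step goes up if $i\in J\setminus I$, goes down if $i\in I\setminus J$, and is flat otherwise. The $i$th step \textbf{crosses} a half-integer $\lambda$ if $\lambda$ lies between $d(i-1)$ and $d(i)$.

\begin{lem}\label{cross}
The sets $I$ and $J$ are weakly separated if and only if $d$ crosses every half-integer at most twice.
\end{lem}

\begin{proof}
Delete the flat steps. Weak separation then says that $d$ consists of three monotone runs in alternating directions, of lengths $p,q,r\ge0$ with $p+r\le q$.

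Up to translation and reflection, any three consecutive runs in alternating directions, of lengths $p,q,r$, sweep out the real intervals $(0,p)$, $(0,q)$ and $(q-r,q)$. These contain a common half-integer if and only if $p,q,r>0$ and $p+r>q$. This proves the ``only if'' part.

Conversely, suppose that no half-integer is crossed three times, and split $d$ into maximal runs. Each run with two neighbours is then at least as long as both together, hence longer than each. Two such runs cannot be adjacent, so there are at most three runs. If there are three, we have just seen that $p+r\le q$. If there are fewer, take a longest one as the middle run and add empty runs.
\end{proof}

\subsection{Half-integral points and proof of Theorem \ref{main}}

Let $z\in\{0,\frac12,1\}^n$, and let $a_1<\dots<a_m$ be the positions at which $z$ equals $\frac12$. They cut $[0,n]$ into the \textbf{blocks}
\[
B_0=[0,a_1-1],\quad B_1=[a_1,a_2-1],\quad\dots,\quad B_m=[a_m,n].
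\]
We say that $I$ \textbf{links} two distinct blocks if $T_I(z)$ meets both. The number $z[t]-I[t]$ is an integer on the even blocks and a half-integer on the odd blocks. Hence
\begin{equation}\label{parity}
\text{$T_I(z)$ meets only even blocks if $h_I(z)\in\mathbb Z$, and only odd blocks otherwise.}
\end{equation}

\begin{lem}\label{three}
Let $z=e_X+\frac12(e_a+e_b+e_c)$, where $a<b<c$ lie outside $X$. Put $\alpha_I=1$ if $I$ links $B_0$ and $B_2$, put $\beta_I=1$ if $I$ links $B_1$ and $B_3$, and let each be $0$ otherwise. With $M_I=2|I|+2h_I(z)$, we have
\begin{align*}
\theta_I(Xb)+\theta_I(Xac)&=M_I,\\
\theta_I(Xc)+\theta_I(Xab)&=M_I-\alpha_I,\\
\theta_I(Xa)+\theta_I(Xbc)&=M_I-\beta_I.
\end{align*}
\end{lem}

\begin{proof}
Each of the three pairs of sets has indicator vectors $z-v$ and $z+v$, where $v[t]$ takes the following values on the blocks.
\[
\renewcommand{\arraystretch}{1.25}
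\begin{array}{cc|cccc}
z-v&z+v&B_0&B_1&B_2&B_3\\\hline
Xb&Xac&0&\frac12&0&\frac12\\
Xc&Xab&0&\frac12&1&\frac12\\
Xa&Xbc&0&-\frac12&0&\frac12
\end{array}
\]
Let $T=T_I(z)$ and $x=z\pm v$. For $s\in T$ and $t\notin T$, the integer $(x[t]-I[t])-(x[s]-I[s])$ is strictly greater than $\pm(v[t]-v[s])\ge-1$, so it is nonnegative. Thus the minimum defining $h_I(x)$ is attained on $T$, and
\[
h_I(z+v)+h_I(z-v)=2h_I(z)-\Big(\max_{t\in T}v[t]-\min_{t\in T}v[t]\Big).
\]
By \eqref{parity}, the term in parentheses equals $0$, $\alpha_I$ and $\beta_I$ in the three rows respectively. Now apply Lemma \ref{rank}.
\end{proof}

\begin{prop}\label{interlace}
Let $I,J\subseteq[n]$.
\begin{enumerate}
\item Suppose that at some $z\in\{0,\frac12,1\}^n$ the set $I$ links $B_i$ and $B_k$, and $J$ links $B_j$ and $B_l$, where $i<j<k<l$ and $j-i$ is odd. Then $I$ and $J$ are not weakly separated.
\item Suppose that $I$ and $J$ are not weakly separated. Then, possibly after exchanging them, there is a point $z=e_X+\frac12(e_a+e_b+e_c)$, with $a<b<c$ outside $X$, at which $I$ links $B_0$ and $B_2$, and $J$ links $B_1$ and $B_3$.
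\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{parity}, $\lambda:=h_I(z)-h_J(z)$ is a half-integer. We have
\[
d(t)-\lambda=\big(z[t]-I[t]-h_I(z)\big)-\big(z[t]-J[t]-h_J(z)\big).
\]
Both terms in parentheses are nonnegative. The first vanishes on $T_I(z)$ and the second on $T_J(z)$. Since $d$ is integer valued, $d<\lambda$ on $T_I(z)$ and $d>\lambda$ on $T_J(z)$. So $d$ is below, above, below and above $\lambda$ at suitable points of $B_i,B_j,B_k,B_l$, and Lemma \ref{cross} applies.

(2) By Lemma \ref{cross}, some half-integer $\lambda$ is crossed at least three times. Exchanging $I$ and $J$ negates $d$, so we may assume that $\lambda>0$. Let $a<b<c$ be the first three steps that cross $\lambda$. Define $z$ by
\begin{equation}\label{envelope}
z[t]=\max\{I[t],\ J[t]-\lambda\}\quad\text{for }0\le t\le c,
\end{equation}
and $z_i=1$ for $i>c$. At each of the steps $a,b,c$, the smaller entry in \eqref{envelope} starts $\frac12$ below the larger one and rises by $1$, while the larger one stays fixed. Hence $z_a=z_b=z_c=\frac12$. At every other step up to $c$ the same entry remains the larger, so $z_i\in\{0,1\}$.

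For all $t\in[0,n]$ we have $z[t]-I[t]\ge0$ and $z[t]-J[t]\ge-\lambda$. The first inequality is an equality at $t=0$ and $t=b$, and the second at $t=a$ and $t=c$. Thus $0,b\in T_I(z)$ and $a,c\in T_J(z)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $f=\sum_{I\in\mathcal C}\gamma_I\theta_I$ is submodular, and $Q_{\mathcal C}=Q(f)$. Since $Q(f)$ determines $f$, it is an MV polytope if and only if $f$ satisfies \eqref{TP}. By Lemma \ref{three}, the left side of \eqref{TP} minus the right side equals
\[
\min\Big\{\sum_{I\in\mathcal C}\gamma_I\alpha_I,\ \sum_{J\in\mathcal C}\gamma_J\beta_J\Big\}.
\]
This is nonzero exactly when some $I\in\mathcal C$ links $B_0$ and $B_2$, and some $J\in\mathcal C$ links $B_1$ and $B_3$. By Proposition \ref{interlace}, this happens for some $X,a,b,c$ if and only if $\mathcal C$ is not weakly separated.
\end{proof}

\begin{ex}
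For $I=\{2\}$ and $J=\{1,3\}$, the walk $0,1,0,1$ crosses $\frac12$ three times, and \eqref{envelope} gives $z=(\frac12,\frac12,\frac12)$. For $f=\theta_I+\theta_J$ and $X=\emptyset$, the left side of \eqref{TP} is $5$ and the right side is $\max\{4,4\}$. For $I=\{2,3\}$ and $J=\{1,4\}$, the walk $0,1,0,-1,0$ crosses each of $\pm\frac12$ twice. So $Q(\theta_I)+Q(\theta_J)$ is an MV polytope, although this pair is not strongly separated.
\end{ex}

\section{Generalized matroid subdivisions of the hypercube}

\subsection{Concave extensions and their cells}

The concave extension $\widehat f$ of $f:2^{[n]}\to\mathbb R$ is the smallest concave function on $[0,1]^n$ with $\widehat f(e_X)=f(X)$ for all $X$. The cells of the subdivision it induces are the projections of the faces of its graph. For $x\in[0,1]^n$ and real $0\le u<1$, define the \textbf{rounding} $x^u\in\{0,1\}^n$ by
\[
x^u[t]=\lfloor x[t]+u\rfloor,\qquad t\in[0,n].
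\]

\begin{lem}\label{round}
We have $\widehat\theta_I=|I|+h_I$. For any family $\mathcal C$, the smallest cell of $\Sigma_{\mathcal C}$ containing $x$ is
\[
F(x)=\big\{y\in[0,1]^n \;\big|\; y_i=x_i\text{ whenever }x_i\in\{0,1\},\ \ T_I(y)\supseteq T_I(x)\text{ for all }I\in\mathcal C\big\},
\]
and it contains every $x^u$. In particular, all vertices of $\Sigma_{\mathcal C}$ lie in $\{0,1\}^n$.
\end{lem}

\begin{proof}
Since $x^u[t]-I[t]=\lfloor x[t]-I[t]+u\rfloor$ and the floor function is monotone,
\[
h_I(x^u)=\lfloor h_I(x)+u\rfloor\qquad\text{and}\qquad T_I(x^u)\supseteq T_I(x).
\]
As $\int_0^1\lfloor r+u\rfloor\,du=r$ for real $r$, the average of $x^u$ over $u$ is $x$, and that of $h_I(x^u)$ is $h_I(x)$. Concavity of $\widehat\theta_I$ and Lemma \ref{rank} now give $\widehat\theta_I(x)\ge|I|+h_I(x)$. The reverse inequality holds because $|I|+h_I$ is concave and extends $\theta_I$.

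The region under the graph of $h_I$ is the polyhedron of pairs $(y,r)$ with $0\le y_i\le1$ and $r\le y[t]-I[t]$ for all $i,t$. Its smallest face containing $(x,h_I(x))$ is cut out by the inequalities that are tight at that point. Projecting, and intersecting over $I\in\mathcal C$, gives $F(x)$. We have $x^u\in F(x)$, because rounding preserves the coordinates equal to $0$ or $1$. Finally, if $x$ is a vertex, then $F(x)=\{x\}$, so $x=x^0\in\{0,1\}^n$.
\end{proof}

The same averaging shows that $\sum_I\gamma_I\widehat\theta_I$ is the concave extension of $\sum_I\gamma_I\theta_I$. For positive $\gamma_I$ this function induces $\Sigma_{\mathcal C}$, so Theorem \ref{main2} may equally be read as a statement about it.

\subsection{Directions of edges and proof of Theorem \ref{main2}}

Let $z\in\{0,\frac12,1\}^n$ equal $\frac12$ at the positions $a_1<\dots<a_m$. Then $z^{1/2}[t]-z^0[t]$ is $0$ on the even blocks and $1$ on the odd blocks. Thus $F(z)$ contains two points whose difference is
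\begin{equation}\label{direction}
z^{1/2}-z^0=e_{a_1}-e_{a_2}+\dots+(-1)^{m-1}e_{a_m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{round}, only the directions of the edges are in question.

Suppose that $\mathcal C$ is not weakly separated, and take $z$ from Proposition \ref{interlace}(2). A point $y\in F(z)$ agrees with $z$ outside $a,b,c$, and the two links force $y_a+y_b=1$ and $y_b+y_c=1$. So $F(z)$ lies on a line parallel to $e_a-e_b+e_c$, and by \eqref{direction} it is not a single point. It is therefore an edge whose direction is not allowed in a g-matroid.

Suppose now that $\mathcal C$ is weakly separated. Let $E$ be an edge of $\Sigma_{\mathcal C}$ with midpoint $z$. Then $z\in\{0,\frac12,1\}^n$ and $E=F(z)$, so $E$ has the direction \eqref{direction}. We must show that $m\le2$. Assume that $m\ge3$, and call two blocks linked if some member of $\mathcal C$ links them.

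Every block $B_j$ with $0<j<m$ is linked to another block. Otherwise each $T_I(z)$, $I\in\mathcal C$, would lie inside $B_j$ or be disjoint from it. Adding $\varepsilon(e_{a_j}-e_{a_{j+1}})$ to $z$ raises the partial sums by $\varepsilon$ on $B_j$ and fixes the others, so for small $\varepsilon>0$ it would change none of these sets. The new point would lie in $E$, which contradicts \eqref{direction}.

Choose linked blocks $B_i$ and $B_k$ with $k-i>0$ as small as possible. By \eqref{parity}, $k-i\ge2$. Hence $0<i+1<m$, and $B_{i+1}$ is linked to some $B_l$. Minimality gives $l<i$ or $l>k$. In either case the two links interlace and have opposite parities, which contradicts Proposition \ref{interlace}(1).
\end{proof}

\section{A further application}

Let $\Delta_{k,n}=\{x\in[0,1]^n\mid x[n]=k\}$ and $|I|=k$. On this hypersimplex, $t\in T_I(x)$ holds exactly when $x-e_I$ has a nonnegative sum over every cyclic interval starting at $t+1$. These regions are the chambers of the blade placed at $e_I$ in \cite{Ear}. So $\Sigma_I$ restricts to Early's subdivision, as observed in \cite{KLZ}, and our argument reproves his theorem.

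\begin{cor}[{\cite[Theorem 33]{Ear}}]
Let $\mathcal C\subseteq\binom{[n]}{k}$. The restriction of $\Sigma_{\mathcal C}$ to $\Delta_{k,n}$ is a matroid subdivision if and only if $\mathcal C$ is weakly separated.
\end{cor}

\begin{proof}
The smallest cell of the restriction containing $x$ is $F(x)\cap\Delta_{k,n}$. Rounding and the perturbation used above both preserve the equation $x[n]=k$. So the vertices of the restriction lie in $\{0,1\}^n$, and if $\mathcal C$ is weakly separated, the same proof shows that every edge has the direction \eqref{direction} with $m\le2$. Since $z[n]=k$, the number $m$ is even, and the direction is $e_{a_1}-e_{a_2}$.

Conversely, let $I,J\in\mathcal C$ be not weakly separated. Choose $\lambda>0$ as in Proposition \ref{interlace}(2), and define $z$ by \eqref{envelope} for all $t\in[0,n]$. Then $z[n]=k$, and the entries $\frac12$ of $z$ sit at the $m\ge3$ steps that cross $\lambda$. The set $T_I(z)$ is the union of the even blocks, and $T_J(z)$ is the union of the odd blocks. For $y\in F(z)$, the difference $y[t]-z[t]$ therefore vanishes on the even blocks and takes a single value on the odd ones. As $m$ is even, $F(z)$ is an edge lying in $\Delta_{k,n}$. Its direction \eqref{direction} has at least four terms, so it is not an edge of a matroid polytope.
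\end{proof}

\begin{thebibliography}{MTY}

\bibitem[A]{A} J. E. Anderson, \emph{A polytope calculus for semisimple groups}, Duke Math. J. \textbf{116} (2003), 567--588.

\bibitem[BMN]{BMN} J. Bonin, A. de Mier and M. Noy, \emph{Lattice path matroids: enumerative aspects and Tutte polynomials}, J. Combin. Theory Ser. A \textbf{104} (2003), 63--94.

\bibitem[Ear]{Ear} N. Early, \emph{From weakly separated collections to matroid subdivisions}, Combinatorial Theory \textbf{2} (2022); arXiv:1910.11522.

\bibitem[EL]{EL} N. Early and T. Lam, \emph{Noncrossing duality and the geometry of positive tropical linear spaces}, arXiv:2604.25212.

\bibitem[Ed]{Ed} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem[FMD]{FMD} A. Fink, K. M\'esz\'aros and A. St.~Dizier, \emph{Schubert polynomials as integer point transforms of generalized permutahedra}, Adv. Math. \textbf{332} (2018), 465--475.

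\bibitem[F]{F} S. Fujishige, \emph{Submodular Functions and Optimization}, 2nd ed., Elsevier, 2005.

\bibitem[JKS]{JKS} B. T. Jensen, A. D. King and X. Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. \textbf{113} (2016), 185--212.

\bibitem[K]{K} J. Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. \textbf{171} (2010), 245--294.

\bibitem[KLZ]{KLZ} G. A. Koshevoy, F. Li and L. Zhang, \emph{Stability of type A Mirkovi\'c--Vilonen polytopes under Minkowski sum via weak separation}, arXiv:2605.25023.

\bibitem[LP]{LP} T. Lam and A. Postnikov, \emph{Alcoved polytopes, I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem[LZ]{LZ} B. Leclerc and A. Zelevinsky, \emph{Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2 \textbf{181} (1998), 85--108.

\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

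\bibitem[MTY]{MTY} C. Monical, N. Tokcan and A. Yong, \emph{Newton polytopes in algebraic combinatorics}, Selecta Math. \textbf{25} (2019), Paper No. 66.

\bibitem[OPS]{OPS} S. Oh, A. Postnikov and D. E. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. \textbf{110} (2015), 721--754.

\bibitem[S]{S} M. Sanchez, \emph{Mirkovi\'c--Vilonen polytopes from combinatorics}, arXiv:2311.16979.

\bibitem[Y]{Y} H. Yoo, \emph{On the purity of maximal weakly separated set families}, arXiv:1111.6404.

\end{thebibliography}

\end{document}
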